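\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\inv}{^{-1}}
\newcommand{\defbold}{\textbf}

\begin{document}

\title[Locally compact nearfields of positive characteristic]{Locally compact nearfields need not be Dickson nearfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nondiscrete locally compact nearfield of characteristic $0$ is always a Dickson nearfield, that is, it comes from a skew field by twisting the multiplication with automorphisms. We show that this fails in positive characteristic, by constructing two explicit examples of characteristic $2$. Both have finite kernel. We also prove that this is unavoidable: in every positive characteristic, a locally compact nearfield with infinite kernel is a Dickson nearfield.
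\end{abstract}

\maketitle

\section{Introduction}

A \defbold{nearfield} is an abelian group $(N,+)$ with a multiplication $\circ$ such that $N^* = N \setminus \{0\}$ is a group, $0 \circ x = 0$ and $a \circ (x+y) = a \circ x + a \circ y$. Its \defbold{kernel} is the skew field of those $c \in N$ for which $x \mapsto x \circ c$ is additive. One calls $N$ a \defbold{Dickson nearfield} if $(N,+)$ carries a skew field multiplication $\cdot$ such that
\[
a \circ x = a \cdot \phi_a(x) \qquad (a \in N^*,\ x \in N)
\]
for suitable automorphisms $\phi_a$ of that skew field. A \defbold{locally compact nearfield} is a nearfield with a nondiscrete locally compact Hausdorff topology in which subtraction, multiplication and inversion are continuous.

Is every locally compact nearfield a Dickson nearfield? The answer is known to be positive in characteristic $0$. We prove that it is negative in general, and that a counterexample must have finite kernel.

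\begin{thm}\label{mainthm}\
\begin{enumerate}[(i)]
\item Let $q \in \{2,4\}$, let $k = \Fb_q((t))$, let $E = k(z)$ where $z^4+tz+t=0$, and let $D$ be the quaternion division algebra over $k$. There is a locally compact nearfield $N_q$ with additive group $E \oplus E$ and kernel $\Fb_2$, whose multiplicative group is an extension
\[
1 \longrightarrow (D^* \times E^*)/k^* \longrightarrow N_q^* \longrightarrow \Phi \longrightarrow 1 .
\]
\item Neither $N_2$ nor $N_4$ is a Dickson nearfield, and they are not isomorphic to each other.
\item Every locally compact nearfield of positive characteristic with infinite kernel is a Dickson nearfield, derived from a locally compact skew field with the same topology.
\end{enumerate}
\end{thm}

In (i), $\Phi$ is the group of continuous automorphisms $\phi$ of $k$ with $\phi(t) \equiv t \pmod{t^2}$. For $q=2$ this is the Nottingham group, and for $q=4$ it contains the Nottingham group with index $2$. Part (ii) is a statement about abstract nearfields: no continuity is required of the skew field multiplication.

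The examples come from a coincidence of dimensions. The group $D^*E^*$ has dimension $7$ over $k$ and acts freely on the nonzero vectors of a space of dimension $8$. Its orbits turn out to be parametrized by certain uniformizers of $k$, and $\Phi$ permutes these sharply transitively. We do not determine whether there are further exceptions with finite kernel, in characteristic $2$ or in odd characteristic.

\subsection{Context}

Nearfields correspond to sharply $2$-transitive permutation groups with a regular normal subgroup; a general reference is \cite{WBook}. Zassenhaus \cite{Z35} showed that all but seven finite nearfields are Dickson nearfields. Infinite nearfields that are not Dickson nearfields have been obtained by universal constructions \cite{Z87,GZ}, which do not supply a locally compact topology. For locally compact nearfields there is the following result, due to Kalscheuer and Tits in the connected case and to Grundh\"ofer in the disconnected case.

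\begin{thm}[{\cite{Kal,T52,Gru}}]\label{thm:char0}
Every locally compact nearfield of characteristic $0$ is a Dickson nearfield.
\end{thm}

In the disconnected case, W\"ahling \cite{W88} proved in all characteristics that the topology is induced by a discrete non-archimedean absolute value. Many disconnected examples have been derived from local fields by Dickson's process; see for instance \cite{Rink,HW}. To my knowledge, the extension of Theorem~\ref{thm:char0} to positive characteristic has remained open since \cite{Gru}, even for nearfields with infinite kernel. Theorems~\ref{mainthm} and~\ref{thm:char0} together give a statement that does not mention the characteristic.

\begin{cor}
Every locally compact nearfield with infinite kernel is a Dickson nearfield. The hypothesis on the kernel cannot be omitted.
\end{cor}

Passing to the affine groups $N_q \rtimes N_q^*$, we also obtain the following.

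\begin{cor}
There is a locally compact second-countable group, acting continuously and sharply $2$-transitively on a locally compact space, that has a regular normal subgroup but is not permutation isomorphic to a group between $(\Delta,+)$ and $\mathrm{A\Gamma L}_1(\Delta)$ for any skew field $\Delta$.
\end{cor}

Parts (i) and (ii) of Theorem~\ref{mainthm} are proved in Section~\ref{sec:examples}, using only basic facts about local fields and simple algebras. Part (iii) is proved in Section~\ref{sec:linear}. There $p$-adic Lie theory is unavailable, and as in work of Caprace and Stulemeijer \cite{CS}, its place is taken by Pink's structure theorem for compact linear groups \cite{Pink}.

\section{Preliminaries}

\subsection{Notation and terminology}

Local fields are non-archimedean and of characteristic $p>0$. Subrings contain the identity. The \defbold{degree} of a central simple algebra $C$ is the square root of its dimension, and $\SL_1(C)$ is its group of elements of reduced norm $1$.

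The \defbold{box dimension} of a compact metric space means its upper box-counting dimension. It is subadditive on products, and a H\"older map of exponent $\gamma>0$ multiplies it by at most $1/\gamma$. For the normalized absolute value of a local field, a nonempty compact analytic manifold of dimension $m$ has box dimension $m$.

\subsection{Nearfields as linear groups}

Given a nearfield $N$, write $V$ for its additive group and $G \cong N^*$ for the group of maps $x \mapsto a \circ x$ with $a \ne 0$. Then $G$ consists of automorphisms of $V$ and is sharply transitive on $V \setminus \{0\}$. Conversely, such a pair $(V,G)$ and a nonzero vector $v_0$ define a nearfield by $g(v_0) \circ x = g(x)$. Right multiplication identifies the kernel with the centralizer of $G$ in the ring $\End(V)$ of all additive endomorphisms of $V$.

Call a division subring $\Delta$ of $\End(V)$ \defbold{regular} if $\dim_\Delta V = 1$. Its centralizer $\Delta' \cong \Delta^{\mathrm{op}}$ is then regular too, and $\Delta''=\Delta$. The next lemma is standard; its second part is the Cartan--Brauer--Hua argument.

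\begin{lem}\label{lem:dickson}\
\begin{enumerate}[(i)]
\item $N$ is a Dickson nearfield if and only if $G$ normalizes a regular division subring $\Delta$ of $\End(V)$. In that case $N$ is derived from $\Delta$.
\item If $\Delta$ and $R$ are division subrings of $\End(V)$ and $R^*$ normalizes $\Delta$, then $R \subseteq \Delta$ or $R$ centralizes $\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $N$ is a Dickson nearfield, take the left multiplications of the skew field. Conversely, identify $\Delta$ with $V$ by $\delta \mapsto \delta(1)$. If $g \in G$ and $a = g(1)$, then $a\inv g$ normalizes $\Delta$ and fixes $1$, so it is an automorphism of the skew field $V$.

(ii) Suppose $r \in R$ does not commute with $\delta \in \Delta$. Write $r\delta = \delta_1 r$ and $(1+r)\delta = \delta_2(1+r)$ with $\delta_1,\delta_2 \in \Delta$. Then $\delta-\delta_2 = (\delta_2-\delta_1)r$. Since $\delta \neq \delta_1$ we have $\delta_2 \ne \delta_1$, so $r \in \Delta$. The result follows because $(R,+)$ is not a union of two proper subgroups.
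\end{proof}

\subsection{Division algebras over local fields}

We use the following facts; see \cite{Serre}. The Hasse invariant identifies the Brauer group of a local field with $\mathbb{Q}/\Zb$, and the index of an algebra is the order of its invariant. A scalar extension of degree $e$ multiplies the invariant by $e$, whereas corestriction and isomorphisms of topological rings preserve it. A central division algebra of degree $d$ contains every field extension of degree $d$ of its centre.

The remainder of this section is needed only for Section~\ref{sec:linear}.

\begin{lem}\label{lem:twisted}
Let $B$ be a quaternion division algebra over a local field $Z$, let $\theta$ be a continuous ring automorphism of $B$, and let $\Gamma = B^*/Z^*$. Then for some $v \in \Gamma$ the set $\{xv\theta(x)\inv \mid x \in \Gamma\}$ is not open.
\end{lem}

\begin{proof}
Suppose that all these sets are open. By the Skolem--Noether theorem, we can compose $\theta$ with an inner automorphism to get an automorphism $\eta$ that preserves an unramified quadratic extension $M \subset B$ of $Z$. The set $\{x\eta(x)\inv \mid x \in \Gamma\}$ is a translate of one of our sets, so it has normalized Haar measure $\varepsilon>0$. By the orbit-stabilizer theorem, $\eta$ has at most $1/\varepsilon$ fixed points in each congruence quotient of $\Gamma$. An endomorphism of a finite abelian group has kernel and cokernel of the same order. Hence $T/(\eta-1)T$ is finite for every closed abelian $\eta$-invariant subgroup $T$ of $\Gamma$.

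The continuous automorphisms of $B$ form a virtually pro-$p$ group. So the closure of $\langle \eta \rangle$ is the product of a pro-$p$ group and a finite cyclic group $L$ of order prime to $p$. If $L$ is not faithful on $Z$, its kernel is generated by conjugation by some $a \notin Z$, and we replace $M$ by the fixed ring $Z(a)$ of this kernel. This field is $\eta$-invariant, and it is separable over $Z$ since $a^{|L|} \in Z$. In either case $L$ now has the same kernel on $M$ as on $Z$, so the fixed fields form a separable quadratic extension $M_0/Z_0$.

Let $T$ be the image in $\Gamma$ of the principal units of $M_0$. The map $x \mapsto x/\bar{x}$ embeds $T$ in those principal units, so $T$ is a torsion-free pro-$p$ group. It is not topologically finitely generated, because the orders of its congruence quotients grow exponentially and their exponents grow only linearly. On the other hand, $L$ acts trivially on $T$, so $T$ is a compact $\Zb_p[[X]]$-module with $X$ acting as $\eta-1$. As $T/XT$ is finite, this module is finitely generated and torsion (see \cite[\S13.2]{Wash}). Having no $p$-torsion, it is finitely generated over $\Zb_p$ by Weierstrass preparation. This is a contradiction.
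\end{proof}

\subsection{Algebraic groups}

For a simply connected semisimple group $S$, the commutator map factors through a morphism $S^{\ad} \times S^{\ad} \to S$. Commutators in the next statement are understood in this sense.

\begin{thm}[{Pink \cite[Theorem~0.2]{Pink}}]\label{thm:pink}
Let $S_j$ be finitely many absolutely almost simple, simply connected groups over local fields $F_j$. Let $\Gamma \le \prod_j S_j^{\ad}(F_j)$ be compact, with Zariski-dense image in each factor. Then there are absolutely almost simple, simply connected groups $H_i$ over local fields $E_i$, a surjection $j \mapsto i(j)$ of index sets, continuous embeddings $E_{i(j)} \to F_j$ of finite degree, and $F_j$-isogenies $H_{i(j)}^{\ad} \to S_j^{\ad}$ with nonzero derivative, such that:
\begin{enumerate}[(i)]
\item $\Gamma$ is contained in the image of $\prod_i H_i^{\ad}(E_i)$;
\item the closed subgroup of $\prod_j S_j(F_j)$ generated by the commutators of $\Gamma$ is the image of an open subgroup of $\prod_i H_i(E_i)$.
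\end{enumerate}
\end{thm}

If $H_i$ is anisotropic, then it is $\SL_1(D_i)$ for a central division algebra $D_i$ over $E_i$ \cite[\S4]{BT}. The corresponding isogenies are then isomorphisms, since an isogeny between adjoint groups of type $A$ is a power of Frobenius followed by an isomorphism.

\begin{lem}\label{lem:weights}
Let $L$ be a nontrivial $p$-restricted irreducible representation of $\SL_d$, of dimension $w$. Let $c \in \{0,\dots,d-1\}$ be the class of its highest weight modulo the root lattice.
\begin{enumerate}[(i)]
\item Every weight of the $c$-th exterior power of the natural module is a weight of $L$.
\item We have $w \ge d$. If $\gcd(c,d)=1$ and $w<2d$, then $L$ is the natural module or its dual.
\end{enumerate}
\end{lem}

\begin{proof}
By a theorem of Suprunenko (see \cite{Premet}), $L$ has the same set of weights as the irreducible module of that highest weight in characteristic $0$. This gives (i). For (ii), the Weyl orbit of a nonzero weight has at least $d$ elements. If $\gcd(c,d)=1$ and $c \neq 1,d-1$, then $d \ge 5$ and $w \ge \binom{d}{2} \ge 2d$. If $c \in \{1,d-1\}$ and $L$ is neither the natural module nor its dual, then the orbit of the highest weight adds at least $d$ weights to the $d$ weights in (i).
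\end{proof}

\section{Two exceptional nearfields}\label{sec:examples}

Let $q$, $k$, $E$, $D$ and $\Phi$ be as in Theorem~\ref{mainthm}. Write $\Oc = \Fb_q[[t]]$ and $\mf = t\Oc$. The polynomial $X^4+tX+t$ is Eisenstein, so $[E:k]=4$ and $E = \Fb_q((z))$.

\subsection{The field $E$ and the group $\Phi$}

For $\phi \in \Phi$, let $a_\phi$ be the unique element of $1+\mf$ such that $\phi(t) = a_\phi^3 t$.

\begin{lem}\label{lem:E}
The field $E$ contains no quadratic extension of $k$. Each $\phi \in \Phi$ extends uniquely to an automorphism of $E$, and
\[
\phi(z) = a_\phi(z+c_\phi)
\]
for some $c_\phi \in \mf$. The resulting action of $\Phi$ on $E$ is continuous.
\end{lem}

\begin{proof}
If $z' \neq z$ is another root of $X^4+tX+t$, then $(z+z')^3=t$. So $z+z'$ has degree $3$ over $k$ and does not lie in $E$. It follows that $z$ is not quadratic over an intermediate field, and that $E$ has no nontrivial $k$-automorphism.

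Put $a = a_\phi$. The map $c \mapsto 1+a\inv+c^4/t$ is a contraction of $\mf$; let $c = c_\phi$ be its fixed point. Then $c^4 = tc+t+ta\inv$, so
\[
(a(z+c))^4 = a^4(tz+tc+ta\inv) = \phi(t)\, a(z+c)+\phi(t).
\]
Thus $\phi$ extends as stated. Both $a_\phi$ and $c_\phi$ depend continuously on $\phi$.
\end{proof}

Let $\Lambda$ be the set of $\mu \in \Oc$ whose residue $\bar\mu \in \Fb_q$ has trace $1$ over $\Fb_2$. The following lemma is the reason for our choice of $q$.

\begin{lem}\label{lem:Lambda}
For $\mu,\mu' \in \Lambda$ there is exactly one $\phi \in \Phi$ with $a_\phi\phi(\mu) = \mu'$.
\end{lem}

\begin{proof}
Since $q \in \{2,4\}$, exactly one automorphism $\sigma$ of $\Fb_q$ sends $\bar\mu$ to $\bar\mu'$. A solution $\phi$ must restrict to $\sigma$ and satisfy $\phi(\mu^3t) = \mu'^3t$. As $\mu^3t$ and $\mu'^3t$ are uniformizers, exactly one continuous automorphism $\phi$ of $k$ has these two properties. For this $\phi$, the element $a = \mu'/\phi(\mu)$ lies in $1+\mf$ and $\phi(t)=a^3t$. So $\phi \in \Phi$ and $a = a_\phi$.
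\end{proof}

\subsection{An invariant of lines}

The degree of $E$ is even, so we can identify $D \otimes_k E$ with $\End_E(V)$ for a two-dimensional $E$-space $V$. We regard $D$ and $E$ as commuting subrings of $\End(V)$. A \defbold{line} is a one-dimensional $E$-subspace of $V$.

Let $D_0$ be the three-dimensional space of elements of $D$ of reduced trace $0$. Because the characteristic is $2$, it contains $1$, and the reduced norm restricts to the anisotropic quadratic form $Q(x)=x^2$ on $D_0$. The polar form of $Q$ is $xy+yx$. Its radical is $k$, since $D_0$ generates $D$.

Say that a basis $(e_0,e_1,e_2)$ of $D_0$ is \defbold{adapted} to a line $\ell$ if the endomorphism $e_0+ze_1+z^2e_2$ of $V$ has square zero and kernel $\ell$.

\begin{lem}\label{lem:adapted}
Every line has an adapted basis, which is unique up to a common factor in $k^*$.
\end{lem}

\begin{proof}
The $E$-linear maps with square zero and kernel $\ell$ are the $E^*$-multiples of one element $\nu \in D_0 \otimes_k E$. View $\nu$ as a $k$-linear map $\Hom_k(D_0,k) \to E$. If this map were not injective, $\nu$ would lie in $P \otimes_k E$ for a plane $P \subset D_0$. The anisotropic binary form $Q|_P$ would then become isotropic over $E$, contrary to Lemma~\ref{lem:E}. So the image is a $k$-hyperplane of $E$.

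The group $E^*/k^*$ is sharply transitive on these hyperplanes, since $\Hom_k(E,k)$ is one-dimensional over $E$. Hence, up to $k^*$, exactly one multiple of $\nu$ has image $k+kz+kz^2$.
\end{proof}

We can therefore use an adapted basis to define
\[
\mu(\ell) = \frac{Q(e_1)}{t\,Q(e_2)} \in k .
\]

\begin{prop}\label{prop:mu}
Let $\ell$ and $\ell'$ be lines.
\begin{enumerate}[(i)]
\item We have $\mu(\ell) \in \Lambda$.
\item If $\mu(\ell)=\mu(\ell')$, then $\ell' = u\ell$ for some $u \in D^*$.
\item The stabilizer of $\ell$ in $D^*$ is $k^*$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(e_0,e_1,e_2)$ be adapted to $\ell$, put $\mu=\mu(\ell)$, and write $Q(\sum x_ie_i) = \sum_{i \le j}c_{ij}x_ix_j$. This form vanishes at $(1,z,z^2)$. Using $z^4=tz+t$ and comparing coefficients, we find $c_{00}=c_{01}=tc_{22}$, $c_{02}=c_{11}$ and $c_{12}=0$. In other words,
\begin{equation}\label{eq:form}
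Q(x_0e_0+x_1e_1+x_2e_2) = Q(e_2)\bigl(x_2^2+\mu t\,x_0x_2+t(x_0^2+x_0x_1+\mu x_1^2)\bigr).
\end{equation}

(i) If $\mu \notin \Oc$, then $1/(\mu^2t) \in \mf$. Hensel's lemma gives $x \in k$ with $x^2+x=1/(\mu^2t)$, and \eqref{eq:form} vanishes at $(1,0,\mu tx)$. If $\mu \in \Oc$ and $\bar\mu$ has trace $0$, then $x^2+x=\mu$ for some $x \in k$, and \eqref{eq:form} vanishes at $(x,1,0)$. Both are impossible, as $Q$ is anisotropic.

(ii) Let $(e'_0,e'_1,e'_2)$ be adapted to $\ell'$. By \eqref{eq:form}, the linear map $\psi: e_i \mapsto e_i'$ is a similarity of $Q$, so it preserves the radical $k$ of the polar form. After rescaling the $e_i'$ by a common factor we have $\psi(1)=1$, and then $\psi$ is an isometry.

Take a basis $1,x,y$ of $D_0$. The $k$-algebra $D$ is presented by the generators $x,y$ and the relations prescribing the scalars $x^2$, $y^2$ and $xy+yx$. Indeed, the algebra so presented has dimension at most $4$ and maps onto $D$. Hence $\psi$ extends to a $k$-automorphism of $D$, which is conjugation by some $u \in D^*$. This conjugation takes $\sum z^ie_i$ to $\sum z^ie_i'$, so $u\ell=\ell'$.

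(iii) If $u\ell=\ell$, then the minimal polynomial of $u$ over $k$ has a root in $E$. It is irreducible of degree at most $2$, so $u \in k$ by Lemma~\ref{lem:E}.
\end{proof}

\subsection{The nearfields $N_2$ and $N_4$}

Let $G$ be the group of additive bijections of $V$ that normalize $D$ and are $\phi$-semilinear over $E$ for some $\phi \in \Phi$.

\begin{prop}\label{prop:sharp}
The natural homomorphism $G \to \Phi$ is surjective, with kernel $D^*E^* \cong (D^* \times E^*)/k^*$. The group $G$ is sharply transitive on $V \setminus \{0\}$.
\end{prop}

\begin{proof}
Since $D$ is the only quaternion division algebra over $k$, each $\phi \in \Phi$ extends to a ring automorphism $\delta$ of $D$. The automorphism $\delta \otimes \phi$ of $\End_E(V)$ is induced by a $\phi$-semilinear bijection of $V$, which belongs to $G$. An $E$-linear element of $G$ induces an inner automorphism of $D$, and the centralizer of $D$ in $\End_E(V)$ is $E$. This proves the first assertion.

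Let $g \in G$ induce $\delta$ on $D$ and $\phi$ on $E$, and put $a=a_\phi$ and $c=c_\phi$. If $(e_0,e_1,e_2)$ is adapted to $\ell$, then
\[
g(e_0+ze_1+z^2e_2)g\inv = \delta(e_0)+a(z+c)\delta(e_1)+a^2(z^2+c^2)\delta(e_2).
\]
So $g\ell$ has an adapted basis whose last two members are $a\delta(e_1)$ and $a^2\delta(e_2)$. Therefore
\[
\mu(g\ell) = \frac{a^2\phi(Q(e_1))}{t\,a^4\phi(Q(e_2))} = \frac{\phi(t)\phi(\mu(\ell))}{ta^2} = a_\phi\,\phi(\mu(\ell)).
\]
By Lemma~\ref{lem:Lambda} and Proposition~\ref{prop:mu}(i),(ii), the group $G$ is transitive on lines. If $g\ell=\ell$, then $\phi=1$ by Lemma~\ref{lem:Lambda}. So $g \in D^*E^*$, and $g \in E^*$ by Proposition~\ref{prop:mu}(iii). Thus the stabilizer of $\ell$ is $E^*$, which is sharply transitive on $\ell \setminus \{0\}$.
\end{proof}

Fix $v_0 \in V \setminus \{0\}$. For $u \ne 0$ let $g_u$ be the element of $G$ taking $v_0$ to $u$. We define $N_q$ to be the nearfield on $V$ with $u \circ v = g_u(v)$.

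\begin{prop}\label{prop:topology}
With the usual topology of $V$, the nearfield $N_q$ is locally compact. Its kernel is $\Fb_2$.
\end{prop}

\begin{proof}
The locally compact second-countable group $\GL_2(E) \rtimes \Phi$ acts continuously on $V$ and on $\End_E(V)$. The subgroup $G$ is closed, being the stabilizer of $D$. By the open mapping theorem, $u \mapsto g_u$ is a homeomorphism from $V \setminus \{0\}$ to $G$. So inversion is continuous, and multiplication is continuous where $u \ne 0$. Every nonzero $u$ is $\lambda u'$ with $\lambda \in E^*$ and $u'$ in the compact unit sphere of $V$, and then $g_u = \lambda g_{u'}$. Hence $u \circ v \to 0$ as $u \to 0$, uniformly for $v$ in compact sets. This gives continuity at $u=0$.

The centralizer of $D^*E^*$ in $\End(V)$ is $E$, so the kernel is the fixed field of $\Phi$ in $E$. A closed subfield of $E$ either lies in $\Fb_q$ or has finite codegree. The second case is excluded because $\Phi$ is infinite. Since $\Phi$ induces every automorphism of $\Fb_q$, the fixed field is $\Fb_2$.
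\end{proof}

\begin{prop}\label{prop:notdickson}
$N_q$ is not a Dickson nearfield, and $N_2 \not\cong N_4$.
\end{prop}

\begin{proof}
Suppose that $G$ normalizes a regular division subring $\Delta$. By Lemma~\ref{lem:dickson}(ii), each of $D$ and $E$ lies in $\Delta$ or in $\Delta'$. They cannot lie in the same one, because the ring they generate has zero divisors. By symmetry we may assume that $D \subseteq \Delta$ and $E \subseteq \Delta'$. Then $\Delta$ is a $k$-subalgebra of $\End_E(V)$, of dimension $\dim_kV=8$. As $D$ is central simple, $\Delta = D \otimes_k C$, where $C$ is the centralizer of $D$ in $\Delta$. Thus $C$ is a quadratic extension of $k$ inside $E$, contrary to Lemma~\ref{lem:E}. By Lemma~\ref{lem:dickson}(i), $N_q$ is not a Dickson nearfield.

For $q=4$ we have $\Fb_{16} \subset D$, so $G$ has an element of order $5$. For $q=2$ it has none: $\Phi$ is a pro-$2$ group, $D^*/k^*$ has a normal pro-$2$ subgroup of index $6$, and $E^*$ is torsion-free.
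\end{proof}

\section{Nearfields with infinite kernel}\label{sec:linear}

Let $N$ be a locally compact nearfield of characteristic $p>0$ with infinite kernel, and let $(V,G)$ be the associated pair. The notation of Section~\ref{sec:examples} is no longer in force.

Since $V$ has exponent $p$, it is totally disconnected. By \cite{W88} its topology comes from an absolute value, whose balls are compact. The kernel is closed. It is not discrete, because it either contains an element $c$ with $0<|c|<1$ or is an infinite subset of the unit ball. So its centre $k$ is a local field, $V$ is finite-dimensional over $k$, and $G$ is a topological subgroup of $\GL_k(V)$. We shall use two properties of this subgroup.
\begin{enumerate}
\item[(F)] No nontrivial element of $G$ has the eigenvalue $1$.
\item[(O)] Every orbit of an open subgroup of $G$ on $V \setminus \{0\}$ is open.
\end{enumerate}

\subsection{Tensor factors}

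As $U$ decreases through the compact open subgroups of $G$, the $k$-span of $U$ stabilizes at an algebra $A$, which is normalized by $G$. By (O), $V$ is a simple $A$-module. So $A$ is simple, and its centre $Z$ is a local field. From now on, linear dimensions are taken over $Z$ unless indicated, and $n=\dim V$. If $A=Z$, then $Z$ is a regular division subring normalized by $G$. We therefore assume that $A \ne Z$.

The Zariski closure of $U$ in the $Z$-group of units of $A$ also stabilizes, at a connected smooth group $H$ normalized by $G$. Call $U$ \defbold{small} if it has span $A$ and Zariski closure $H$, and fix a small $U$. Let $Z_s$ be a separable closure of $Z$, and write $A \otimes_Z Z_s = \End_{Z_s}(W)$. Then $W$ is a faithful absolutely irreducible $H$-module, so $H$ is reductive and its centre consists of scalars. Write the simply connected cover of its derived group as a product of Weil restrictions $\prod_j R_{F_j/Z}S_j$, with $F_j/Z$ separable and $S_j$ absolutely almost simple.

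Apply Theorem~\ref{thm:pink} to the image of $U$ in $H^{\ad}(Z)$. We obtain a continuous homomorphism
\[
\rho: \prod_i H_i(E_i) \longrightarrow A^*
\]
with finite kernel, which maps an open subgroup into $U$. If $H_i$ were isotropic, every open subgroup of $H_i(E_i)$ would have infinitely many elements of order $p$, contrary to (F). Hence $H_i=\SL_1(D_i)$ for a central division algebra $D_i$ over $E_i$, and $S_j = \SL_1(D_{i(j)} \otimes F_j)$.

By Steinberg's tensor product theorem, $W = \bigotimes_{j,l}W_{j,l}$. Here $W_{j,l}$ is the tensor product of the $[F_j:Z]$ Galois conjugates of the $l$-th Frobenius twist of a restricted irreducible representation $L_{j,l}$ of $S_j$. (The highest weight is the same for all conjugates, because the isomorphism class of $W$ is Galois-invariant.) The algebra $\End_{Z_s}(\bigotimes_{l<m}W_{j,l})$ is the image of the distribution algebra of the $m$-th Frobenius kernel of $R_{F_j/Z}S_j$; see \cite[II.3.15--3.17]{Jantzen}. Taking the centralizer of each of these algebras in the next, we see that the algebras $\End_{Z_s}(W_{j,l})$ descend to central simple $Z$-subalgebras of $A$, and that these are permuted by $G$.

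Those of the subalgebras that differ from $Z$ will be called the \defbold{factors}. They do not depend on $U$, each is normalized by $U$, and $A$ is their tensor product. The factor $B$ indexed by $(j,l)$ is said to \defbold{belong to} $i=i(j)$. We attach to it the following data:
\begin{itemize}
\item $E=E_i$, $D=D_i$, $F=F_j$ and $W_B=W_{j,l}$;
\item the map $\iota: E \to F$, which is the given embedding followed by the $p^l$-th power map;
\item $d = \deg D$, $e=[F:\iota(E)]$, $f=[F:Z]$ and $h = h(B) = f(d^2-1)/e$;
\item the numbers $w$ and $c$ of Lemma~\ref{lem:weights} for $L_{j,l}$.
\end{itemize}
By \cite{T71}, the Brauer class of $B$ is the corestriction of $c[D \otimes_\iota F]$. Thus, writing $s$ for the index of $B$,
\begin{equation}\label{eq:index}
\deg B = w^f, \qquad s = d/\gcd(ce,d).
\end{equation}
Note that $h(B) \le w^{2f}-1 = \dim B-1$.

Call $B$ \defbold{isolated} if no other factor belongs to the same $i$. In that case $\SL_1(D)$ acts on $W$ through $W_B$ alone. So (F) has the following consequence.
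\begin{enumerate}
\item[(F$'$)] If $B$ is isolated, then no infinite compact subgroup of $\SL_1(D)$ consists of elements with the eigenvalue $1$ on $W_B$.
\end{enumerate}

\subsection{A dimension count}

\begin{lem}\label{lem:count}
We have $n-1 \le \sum_i \max\{h(B) \mid B \text{ belongs to } i\}$.
\end{lem}

\begin{proof}
Use the normalized absolute value of $Z$, extended to each $F_j$, and the normalized absolute value of each $E_i$. For a factor $B$ we have $|\iota(x)| = |x|_E^{e/f}$. The map $D^*/E^* \to B^*/Z^*$ is obtained by applying $\iota$ to coordinates and then a morphism of $Z$-varieties, so it is H\"older of exponent $e/f$. The compact manifold $D^*/E^*$ has dimension $d^2-1$. Hence the image $P$ of $\prod_i D_i^*/E_i^*$ in $A^*/Z^*$ has box dimension at most the stated sum. By Theorem~\ref{thm:pink}(i), $P$ contains the image of $U$. So by (O) it has an open orbit on the projective space $\Pb(V)$, of box dimension $n-1$. The orbit map is Lipschitz, and the result follows.
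\end{proof}

\begin{lem}\label{lem:simple}
There is a factor $B$ such that $V$ is a simple $B$-module.
\end{lem}

\begin{proof}
Suppose not. Let $B$ be a factor and let $m$ be the dimension of its simple module. The set $\{v \in V \mid \dim Bv \le m\}$ is nonzero, Zariski-closed and $U$-invariant, so it is all of $V$ by (O). If $B$ were not a division algebra, then $V$ would have a cyclic submodule of length $2$. Hence all factors are division algebras.

Let their degrees be $b_1 \ge \dots \ge b_r \ge 2$. The numbers $a_\alpha = n/b_\alpha^2$ are integers with $2 \le a_1 \le \dots \le a_r$, and their ratios are rational squares. Since $n \ge b_1 \cdots b_r$, we have $a_\alpha \ge 2^{r-2}$ for $\alpha \ge 2$. Lemma~\ref{lem:count} gives $n-1 \le \sum(b_\alpha^2-1)$, that is,
\[
\sum_{\alpha=1}^r \frac{1}{a_\alpha} \ge 1+\frac{r-1}{n}.
\]
This fails for $r \le 2$. It also fails for $r \ge 5$, where the sum is at most $\frac12+(r-1)2^{2-r} \le 1$. If $r=4$, it forces $a_1 \in \{2,3\}$; but then $a_2 \ge 8$ and the sum is less than $1$. So $r=3$. Now $a_1=2$, and $a_2=2$ since $a_2 \ge 8$ is impossible. Thus $b_1=b_2=b$ and $n=2b^2$. It follows that $b_3=2$ and that $A$ is split.

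As $a_3 = b^2/2$ is an integer, $b$ is even. Also $b \ne 2$, since a tensor product of three quaternion division algebras over $Z$ is not split. Over an algebraic closure, $V$ is the space of pencils of $b \times b$ matrices, and by (O) the group $\GL_b \times \GL_b \times \GL_2$ has a dense orbit on it. The determinant maps this space onto the binary forms of degree $b$. So $\mathrm{PGL}_2$ has a dense orbit on $\Pb^b$, which is impossible for $b \ge 4$.
\end{proof}

Call a factor \defbold{standard} if $f=1$ and $L_{j,l}$ is the natural module or its dual.

\begin{prop}\label{prop:standard}
Let $B$ be a factor over which $V$ is simple. If $B$ is not a division algebra, then $B$ is standard and $es=d$.
\end{prop}

\begin{proof}
We have $n=sw^f$. The product $B'$ of the other factors lies in $\End_B(V)$, a division algebra of degree $s$. Their values of $h$ therefore add up to at most $\dim B'-1 \le s^2-1$, and Lemma~\ref{lem:count} gives
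\begin{equation}\label{eq:bound}
sw^f \le f(d^2-1)/e+s^2 .
\end{equation}

\emph{Claim: $\gcd(c,d)=1$.}

Suppose that $m=\gcd(c,d)>1$. Then $s<d$ by \eqref{eq:index}. Every factor belonging to the same $i$ as $B$ has degree at least $d$, so $B$ is isolated. Let $M \subset D$ be an unramified maximal subfield, and let $M_0$ be the intermediate field of $M/E$ with $[M:M_0]=m$. The elements $x \in M$ of norm $1$ over $M_0$ form an infinite compact subgroup of $\SL_1(D)$. The eigenvalues of such an $x$ on the natural module fall into blocks of size $m$, each with product $1$. Since $m$ divides $c$, it has the eigenvalue $1$ on the $c$-th exterior power, and hence on $W_B$ by Lemma~\ref{lem:weights}(i). This contradicts (F$'$) and proves the claim.

By \eqref{eq:index}, $d$ now divides $es$. As $B$ is not a division algebra, $w^f \ge 2s$. So \eqref{eq:bound} yields
\[
esw^f \le 2f(d^2-1) < 2d^{f+1}.
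\]
Since $w \ge d$, we get $es=d$ and $w<2d$. By Lemma~\ref{lem:weights}(ii), $L_{j,l}$ is the natural module or its dual. Multiplying \eqref{eq:bound} by $e$ gives $d^{f+1} \le f(d^2-1)+ds < (f+1)d^2$. Hence $f=1$ or $f=d=2$. It remains to exclude the second possibility.

\emph{Case 1: $f=d=2$, $e=2$ and $s=1$.}

Here $B=A$, and $D \otimes_\iota F$ is split. So $V$ is the space of hermitian $2 \times 2$ matrices over $F$, and $U$ acts by maps $X \mapsto \lambda gX\bar{g}^{\mathsf{T}}$ with $\lambda \in Z^*$ and $g \in \GL_2(F)$. The orbit of a matrix of rank $1$ is not open, contrary to (O).

\emph{Case 2: $f=d=2$, $e=1$ and $s=2$.}

Here $n=8$ and $h(B)=6$. There is at most one other factor, and its value of $h$ is at most $3$. By Lemma~\ref{lem:count}, it cannot belong to the same $i$, so $B$ is isolated. Identify $E$ with $F$ by $\iota$. Choose a separable quadratic extension $M$ of $Z$ not isomorphic to $F$, and embed $MF$ in $D$ over $F$. An element $x \in M$ of norm $1$ over $Z$ lies in $\SL_1(D)$, and its reduced characteristic polynomial has coefficients in $Z$. It therefore has the same eigenvalues $x,x\inv$ on both conjugates of the natural module, and so has the eigenvalue $1$ on their tensor product $W_B$. This contradicts (F$'$).
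\end{proof}

\subsection{An invariant division ring}

Let $B$ be a standard factor. Replacing $D$ by its opposite if necessary, we can write $B = D \otimes_\iota Z$. Thus $D$ becomes a closed division subring of $B$. It might depend on $U$, so we denote it by $D_U(B)$.

\begin{lem}\label{lem:canonical}
Let $B$ be a standard factor. If $U' \le U$ are small, then $D_{U'}(B) \subseteq D_U(B)$. If $g \in G$ and $U$ is small, then $gD_U(B)g\inv = D_{gUg\inv}(gBg\inv)$.
\end{lem}

\begin{proof}
Consider the elements of $B^*$ that induce on $B$ the same automorphism as some element of $U$. Let $C$ be the closed subgroup generated by their commutators. Both assertions follow once we show that $D=D_U(B)$ is the smallest closed division subring of $B$ containing $C$.

By Theorem~\ref{thm:pink}(ii), $C$ is open in $\SL_1(D)$, so it has box dimension $d^2-1$ for the normalized absolute value of $E$. Let $R$ be a closed division subring of $D$ containing $C$. Then $R$ is not discrete, so $m=\dim_RD$ is finite, and the unit ball of $R$ has box dimension $d^2/m$. As $d^2-1>d^2/2$, we conclude that $R=D$.
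\end{proof}

\begin{thm}\label{thm:linear}
The group $G$ normalizes a closed regular division subring of $A$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:simple} there is a factor $B$ over which $V$ is simple. All other factors lie in the division algebra $\End_B(V)$.

\emph{Case 1: $B$ is not a division algebra.}

Then $B$ is the only such factor, so $G$ normalizes it. By Proposition~\ref{prop:standard}, $B$ is standard and $\dim_EV = esd = d^2$. So $D_U(B)$ is regular, and this holds for every small $U$. Two regular division subrings, one contained in the other, are equal. By Lemma~\ref{lem:canonical}, $D_U(B)$ is therefore independent of $U$ and is normalized by $G$.

\emph{Case 2: $B$ is a division algebra.}

Now $B$ is regular, and we show that $G$ normalizes it. Suppose that $B'=gBg\inv \neq B$ for some $g \in G$. Comparing dimensions gives $B' = \End_B(V) \cong B^{\mathrm{op}}$. So $B$ and $B'$ are the only factors, and $g$ interchanges them. Their Hasse invariants are both equal and opposite, so they are quaternion algebras and $n=4$. In particular both factors are standard, with $d=2$.

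Their parameters $e,e'$ are odd by \eqref{eq:index}, and $3 \le 3/e+3/e'$ by Lemma~\ref{lem:count}. So for each small $U$ we have $D_U(B)=B$ or $D_U(B')=B'$. By the first assertion of Lemma~\ref{lem:canonical}, one of these equations holds for all small $U$. By the second, so does the other. Thus $e=e'=1$.

Identify $V$ with $B$, so that $B$ acts on the left and $B'$ on the right. If the two factors belong to different indices, then $G$ contains the maps $v \mapsto xvx\inv$ for all $x$ in an open subgroup of $\SL_1(B)$. This contradicts (F). So they belong to the same index $i$, and $D_i$ maps isomorphically onto both. Composing the resulting anti-automorphism of $B$ with quaternion conjugation gives a continuous automorphism $\theta$ of $B$. By Theorem~\ref{thm:pink}(i), every element of $U$ acts on $\Pb(V)=B^*/Z^*$ as $v \mapsto xv\theta(x)\inv$ for some $x \in B^*$. Now (O) contradicts Lemma~\ref{lem:twisted}.
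\end{proof}

The ring $\Delta$ so obtained is finite-dimensional over a local subfield of $Z$, so $\delta \mapsto \delta(1)$ is a homeomorphism from $\Delta$ to $V$. With Lemma~\ref{lem:dickson}(i), this proves Theorem~\ref{mainthm}(iii). Parts (i) and (ii) are Propositions~\ref{prop:sharp}, \ref{prop:topology} and~\ref{prop:notdickson}.

\end{document}
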